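# Prescribing the Hodge spectrum with linked spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Jammes's theorem that prescribes the volume and finitely many simple or double eigenvalues of the Hodge Laplacian. The proof uses one explicit family of metrics, one weak limit and Brouwer's fixed point theorem. It gives arbitrary multiplicities, in every dimension $n\ge3$. When $n\equiv1\pmod 4$ the original statement needs a parity condition, and we show that this is the only obstruction.

## 1. The result

Let $M$ be a closed connected oriented manifold of dimension $n\ge3$, and put $k=\lfloor (n-1)/2\rfloor$. Write $0<\mu_{p,1}(g)\le\mu_{p,2}(g)\le\cdots$ for the eigenvalues of the Hodge Laplacian on coexact $p$-forms.

**Theorem.** *Let $V>0$ and $N\ge1$. For $1\le p\le k$, let $0<\nu_{p,1}\le\dots\le\nu_{p,N}$. If $n\equiv1\pmod4$, assume*

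$$\nu_{k,2i-1}=\nu_{k,2i}\qquad\text{whenever }2i\le N.\tag{P}$$

*Then $M$ has a smooth metric of volume $V$ with $\mu_{p,i}=\nu_{p,i}$ for all $1\le p\le k$ and $1\le i\le N$. When $n\equiv 1\pmod 4$, condition (P) is also necessary.*

**Previous results.** Colin de Verdière [5] prescribed finitely many eigenvalues on functions, with arbitrary multiplicities. For forms, Guérini [9] treated simple eigenvalues. The main theorem of Jammes [10, Théorème 1.2] is the statement above with each value occurring at most twice in each degree, and without (P).

Jammes later obtained arbitrary multiplicities for $n\ge6$ and $p\le k-1$, with $\mu_{1,1}$ simple [11]. He also treated the Witten Laplacian, where a weight varies along with the metric [12]. Neither result contains that of [10], and I know of no other proof of it.

**A necessary correction.** The statement in [10] cannot hold literally when $n\equiv1\pmod4$. In these dimensions $*d$ is skew-adjoint on $k$-forms, so every $\mu_{k,i}$ has even multiplicity. This is known (see Gier and Hislop [8]) and is reproved in §2. For example, no metric on a 5-manifold has $\mu_{2,1}=1$ and $\mu_{2,2}=2$. The theorem above contains every case of Jammes's statement that is not ruled out in this way.

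**What is new.** The proof in [10] relies on four spectral results:

- the Anné–Colbois theorem on convergence of eigenspaces under thin handles [1];
- Guérini's estimates for generalized dumbbells [9];
- an invariance theorem for eigenforms with small eigenvalue;
- the large eigenvalues of Gentile and Pagliara [7].

It then creates a double eigenvalue by a monodromy argument, proves its stability, and glues a second time.

We use none of these results, and need no separate construction of multiple eigenvalues. The numbers $\mu_{p,i}^{-1/2}$ are the singular values of the linking pairing on exact forms, and this pairing does not depend on the metric. When we shrink finitely many linked spheres, only their linking matrix survives in the limit. This treats all degrees at once.

Apart from elementary topology and operator theory, the inputs are Hodge theory, the Poincaré lemma, the integral formula for linking numbers and Brouwer's theorem. Removing the bound on multiplicities also answers the questions in the introductions of [10] and [11]. In particular, the multiplicity of $\mu_{1,1}$ is unbounded on every closed oriented 3-manifold.

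**Borrowed ideas.** Working on exact forms goes back to Cheeger and Dodziuk [6]. The relation between linking, helicity and energy is due to Moffatt [13] and Arnold [2]. Our collapse is a local version of the Berger spheres (compare [4]). A long cylinder supplies the volume, as in [7]. Passing from a finite-dimensional model to exact eigenvalues by a topological argument is Colin de Verdière's method [5].

## 2. The linking pairing

For $2\le r\le n-1$ put $r'=n+1-r$. Let $B^r$ be the $L^2$-closure of the smooth exact $r$-forms. As a topological vector space it does not depend on the metric. For smooth exact forms of degrees $r$ and $r'$, set

$$L(d\alpha,\eta)=\int_M\alpha\wedge\eta .$$

By Stokes' theorem, $L$ is well defined and

$$L(\eta,\omega)=(-1)^{rr'}L(\omega,\eta).\tag{1}$$

Given a metric $g$, the coexact primitive of $\omega$ is $\delta\Delta^{-1}\omega$. Hence the compact operator $T_g=*\,\delta\Delta^{-1}:B^r\to B^{r'}$ satisfies

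$$L(\omega,\eta)=\langle T_g\omega,\eta\rangle_g,\qquad T_g^*T_g=\Delta^{-1}.$$

So $L$ extends continuously to $B^r\times B^{r'}$, and we have two facts.

**(A)** The singular values of $T_g$ on $B^{p+1}$ are the numbers $\mu_{p,i}(g)^{-1/2}$. Indeed, $d$ identifies the coexact spectrum in degree $p$ with the exact spectrum in degree $p+1$.

**(B)** If $\omega_m\rightharpoonup\omega$ in $B^r$ and $\eta_m\rightharpoonup\eta$ in $B^{r'}$ weakly, then $L(\omega_m,\eta_m)\to L(\omega,\eta)$. This follows from the compactness of $T_g$ for any one metric.

If $n\equiv1\pmod4$ and $r=k+1$, then $r=r'$ is odd. By (1), $T_g$ is skew-adjoint on a real Hilbert space, so its nonzero singular values have even multiplicity. This proves that (P) is necessary.

## 3. Tubes

Fix an open coordinate ball in $M$. Let $2\le c\le n-1$, and let $D\subset\mathbb R^c$ be the closed ball of volume 1 centred at the origin. A *tube of codimension $c$* is an embedding of $\mathbb S^{n-c}\times 2D$ in the coordinate ball. Its *core* is $\mathbb S^{n-c}\times D$. Write $\pi(x,y)=y$ for its projection, and define

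$$\tau=\pi^*(\mathbf 1_D\,dy^1\wedge\dots\wedge dy^c),$$

extended by zero to $M$. Mollifying in $y$ approximates $\tau$ by smooth closed forms of degree less than $n$ with compact support in the ball. These are exact, so $\tau\in B^c$.

Consider finitely many disjoint tubes. Call an $L^2$ form *basic* if it is supported in the cores and, on each tube, is the pullback by $\pi$ of a closed form.

**Lemma 1.** *Let $\omega\in B^r$ and $\eta\in B^{r'}$ be basic. If $\omega$ has integral zero over the cross-section of every tube of codimension $r$, then $L(\omega,\eta)=0$.*

*Proof.* By mollifying in $y$, we may replace $\omega$ by a smooth closed pullback, supported in the interiors of the tubes and with the same integrals. By the Poincaré lemma with compact supports [3, §4], $\omega$ is a sum of terms $d\pi^*\beta$, each supported inside one tube. The $n$-form $\pi^*\beta\wedge\eta$ is pulled back from a disc of dimension less than $n$, so it vanishes. ∎

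Now take tubes $e,f$ of codimensions $r,r'$. By Lemma 1 and (1), $L(\tau_e,\tau_f)$ is unchanged if we replace the two functions $\mathbf 1_D$ by narrow bump functions of integral 1. The resulting forms are Poincaré dual to spheres $\pi^{-1}(y)$. So, up to a sign convention, $L(\tau_e,\tau_f)$ is the linking number of the two central spheres [3, §17]. If $e=f$, we take bumps with disjoint supports and obtain the self-linking number, that of two parallel spheres in the tube.

The next lemma is classical, but we include its proof.

**Lemma 2.** *Let $c_e\in\{2,\dots,n-1\}$ be given for finitely many indices $e$. Whenever $c_e+c_f=n+1$, let $\ell_{ef}$ be an integer. Suppose that $\ell_{fe}=(-1)^{c_ec_f}\ell_{ef}$, and that $\ell_{ee}$ is even when it is defined. Then there are disjoint tubes of codimensions $c_e$ with $L(\tau_e,\tau_f)=\ell_{ef}$.*

*Proof.* We construct the oriented central spheres one at a time. Let $c=c_e$ and $c'=n+1-c$. For each earlier sphere $f$ of codimension $c'$, take $|\ell_{ef}|$ small disjoint normal $c'$-discs, oriented according to the required sign. Add one small $c'$-disc that meets nothing.

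Join these discs by thin bands into one embedded oriented disc $\Sigma$. The bands can avoid the earlier spheres, because these have codimension at least 2. They can match the orientations, because $c'<n$. Linking numbers with $\partial\Sigma$ are intersection numbers with $\Sigma$, so the sphere $\partial\Sigma$ links the earlier spheres as required.

Trivialize its normal bundle by its outward normal in $\Sigma$ and a normal frame of $\Sigma$. A copy of $\partial\Sigma$ pushed in a direction normal to $\Sigma$ misses $\Sigma$. So the self-linking number, if defined, is zero.

A nonzero $\ell_{ee}$ can occur only when $c=c'$ is even, and then the sphere is $\mathbb S^{c-1}$. Let $R_x$ be the reflection of $\mathbb R^c$ in $x^\perp$. Fix a unit vector $z$ and put $\rho(x)=R_xR_z\in SO(c)$. The map $x\mapsto\rho(x)z=2(x\cdot z)x-z$ has degree 2, since $z$ is a regular value whose preimages $\pm z$ both count positively. Twisting the trivialization by $\rho$ or $\rho^{-1}$ therefore changes the self-linking number by 2 in either direction. Repeating this gives any even value.

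Finally, take disjoint thin tubular neighbourhoods with these trivializations. ∎

## 4. The metrics and their limit

Fix finitely many disjoint tubes, and an embedded shell $Z=\mathbb S^{n-1}\times[0,3]$ disjoint from them. Let $\sigma$ denote the round metric of volume 1 on a sphere of any dimension. Choose:

- a metric $g_0$ equal to $\sigma+|dy|^2$ on each tube and to $\sigma+dt^2$ on $Z$;
- a smooth $\chi:M\to[0,1]$ that vanishes exactly on the cores and equals 1 outside a compact subset of the interiors of the tubes;
- a nonzero smooth function $\psi(t)\ge0$ supported in $(1,2)$.

Give each tube $e$ a weight $w_e$, ranging over a fixed compact subset of $(0,\infty)$. For small $\varepsilon>0$, put $h_e=\chi+(1-\chi)\varepsilon/w_e$ and define the smooth metric

$$
g=\begin{cases}
h_e^{2/(n-c_e)}\sigma+|dy|^2&\text{on tube }e,\\
\sigma+(1+\lambda\psi(t))^2dt^2&\text{on }Z,\\
g_0&\text{elsewhere.}
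\end{cases}
$$

Its volume is an increasing affine function of $\lambda$, and is at most $\operatorname{Vol}(g_0)$ at $\lambda=0$. So for small $\varepsilon$ there is a unique $\lambda\ge0$, continuous in the weights, such that

$$\operatorname{Vol}(\varepsilon^2g)=V .$$

We always use this $\lambda$. The metric in the theorem will be $\varepsilon^2g$.

From now on, norms and adjoints refer to the inner product $\langle\cdot,\cdot\rangle=\varepsilon^{-1}\langle\cdot,\cdot\rangle_g$. Put $T=\varepsilon T_g$, so that $L(\omega,\eta)=\langle T\omega,\eta\rangle$. By (A),

$$\text{the singular values of $T$ on $B^{p+1}$ are the numbers }\mu_{p,i}(\varepsilon^2g)^{-1/2}.\tag{2}$$

Constants $C$ are independent of $\varepsilon$ and of the weights. The symbol $o(1)$ denotes an operator whose norm tends to zero as $\varepsilon\to0$, uniformly in the weights.

On tube $e$, write $\omega=\sum_j\omega^{(j)}$, where $\omega^{(j)}$ has degree $j$ along the sphere. This tube contributes

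$$\sum_j\int\varepsilon^{-1}h_e^{\,1-2j/(n-c_e)}\,|\omega^{(j)}|_{g_0}^2\,dv_{g_0}\tag{3}$$

to $\|\omega\|^2$. On the core we have $h_e=\varepsilon/w_e$, so

$$\langle\omega,\tau_e\rangle=w_e^{-1}\langle\omega,\tau_e\rangle_{g_0},\qquad\|\tau_e\|^2=w_e^{-1}.\tag{4}$$

In each $B^r$, let $P$ be the orthogonal projection onto the span of the $\tau_e$ of degree $r$.

**Proposition 3.** *For $2\le r\le n-1$, we have $T=PTP+o(1)$ on $B^r$.*

*Proof.* We have $T-PTP=T(1-P)+(1-P)TP$. By (1), the adjoint of the second term is $\pm PT(1-P)$, acting on $B^{r'}$. So it suffices to prove $T(1-P)=o(1)$ in every degree.

Take $\varepsilon_m\to0$, any sequence of weights, and forms $\omega_m\in B^r$, $\eta_m\in B^{r'}$ that are bounded in the corresponding norms, with $P\omega_m=0$. We must show that $L(\omega_m,\eta_m)\to0$ along a subsequence.

*Step 1: removing the long cylinder.* On $Z$, write a smooth exact $r$-form as $\omega=\beta_t+dt\wedge\alpha_t$. Then $\beta_t$ is exact on $\mathbb S^{n-1}$, and $\partial_t\beta_t=d\alpha_t$. Let $H=\delta\Delta^{-1}$ on $(\mathbb S^{n-1},\sigma)$, where $\Delta^{-1}$ is the Green operator, and put

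$$\phi=H\beta_t-dt\wedge H\alpha_t .$$

Since $1\le r-1\le n-2$, the sphere has no harmonic $(r-1)$-forms. Hence

$$d\phi=\beta_t+dt\wedge(Hd+dH)\alpha_t=\omega\quad\text{on }Z.$$

Applying the $L^2$ bound for $H$ on each slice gives $\|\phi\|\le C\|\omega\|$ on $Z$, whatever the value of $\lambda$.

Fix a cutoff $\theta(t)$ supported in $(0,3)$ and equal to 1 on $[1,2]$, and put

$$\tilde\omega=\omega-d(\theta\phi)=(1-\theta)\omega-d\theta\wedge\phi .$$

This form is exact. It equals $\omega$ outside $Z$ and vanishes on $\mathbb S^{n-1}\times[1,2]$. Moreover $\|\tilde\omega\|\le C\|\omega\|$, and

$$|L(\omega-\tilde\omega,\eta)|=\Big|\int\theta\phi\wedge\eta\Big|\le C\|\omega\|_g\|\eta\|_g=C\varepsilon\|\omega\|\|\eta\| .$$

By continuity, the map $\omega\mapsto\tilde\omega$ extends to $B^r$ with the same properties. By (1), we can treat the second variable in the same way. So we may assume that $\omega_m$ and $\eta_m$ vanish on $\mathbb S^{n-1}\times[1,2]$.

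*Step 2: the weak limit.* We have $\max(\chi,\varepsilon/w_e)\le h_e\le1$. So (3) gives the following bounds, with all integrals taken for $g_0$:

$$\int_M|\omega_m|^2\le C,\qquad\int_M\chi|\omega_m|^2\le C\varepsilon_m,\qquad\int_{\text{cores}}|\omega_m^{(j)}|^2\le C\varepsilon_m^{2/n}\quad(j\ge1).$$

The same bounds hold for $\eta_m$. By the first bound, a subsequence satisfies $\omega_m\rightharpoonup\omega\in B^r$ and $\eta_m\rightharpoonup\eta\in B^{r'}$.

By the other two bounds, $\omega$ is supported in the cores and has the form $\sum_Ia_I(x,y)\,dy^I$ on each tube. Since $d\omega=0$ as a distribution and the spheres are connected, the $a_I$ do not depend on $x$. Thus $\omega$ is basic, and so is $\eta$.

By (4), the condition $P\omega_m=0$ gives $\langle\omega,\tau_e\rangle_{g_0}=0$ for every tube of codimension $r$. This says that $\omega$ has integral zero over its cross-section. Now (B) and Lemma 1 give $L(\omega_m,\eta_m)\to L(\omega,\eta)=0$. ∎

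## 5. Proof of the theorem

If $N$ is odd, repeat the last term of each sequence. This preserves (P), so we may assume that $N$ is even.

Call $p$ *exceptional* if $n\equiv1\pmod4$ and $p=k$. In that case let $J_p$ be the $N\times N$ block diagonal matrix with blocks $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Otherwise let $J_p$ be the identity. By (P), the target matrix

$$A_p=\operatorname{diag}\big(\nu_{p,1}^{-1/2},\dots,\nu_{p,N}^{-1/2}\big)$$

commutes with $J_p$. Put $a=\frac1{2N}\min_{p,i}\nu_{p,i}^{-1/2}$. Our parameter space is the compact convex set $\mathcal K$ of tuples $(S_1,\dots,S_k)$ of real symmetric matrices such that

$$S_pJ_p=J_pS_p,\qquad\|S_p-A_p\|\le a\quad\text{(operator norm)}.$$

All eigenvalues of such an $S_p$ are at least $a$.

**The weights.** Let $b_1,\dots,b_N$ be the standard basis of $\mathbb R^N$. Let $\mathcal V$ consist of the vectors $2b_i$ and $b_i\pm b_j$ with $i<j$. For $S=S_p$ as above, put

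$$w_{b_i\pm b_j}(S)=a\pm\tfrac12S_{ij},\qquad w_{2b_i}(S)=\tfrac14\big(S_{ii}-2(N-1)a\big).$$

These numbers are all at least $a/4$. Comparing entries gives

$$\sum_{v\in\mathcal V}w_v(S)\,vv^{\mathsf T}=S.\tag{5}$$

**The link.** Every $r\in\{2,\dots,n-1\}$ lies in $\{p+1,n-p\}$ for exactly one $p\in\{1,\dots,k\}$. By Lemma 2, there are disjoint tubes $(r,v)$ of codimension $r$, one for each $r$ and each $v\in\mathcal V$, such that

$$L(\tau_{p+1,u},\tau_{n-p,v})=(J_pu)\cdot v\qquad(1\le p\le k;\ u,v\in\mathcal V).\tag{6}$$

The hypotheses of that lemma need checking only when $p+1=n-p$. If this number is even, the right side of (6) is symmetric and $v\cdot v$ is even. If it is odd, then $p$ is exceptional and the right side is skew.

For $r\in\{p+1,n-p\}$, give tube $(r,v)$ the weight $w_v(S_p)$. For each small $\varepsilon$, §4 now provides metrics $\varepsilon^2g$ of volume $V$, depending continuously on the point of $\mathcal K$.

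**The limit operator.** Fix $p$, and write $S=S_p$, $J=J_p$, $w_v=w_v(S)$ and $T:B^{p+1}\to B^{n-p}$. Define $X:\mathbb R^N\to B^{p+1}$ by

$$Xx=\sum_{v\in\mathcal V}w_v\,(v\cdot S^{-1/2}x)\,\tau_{p+1,v}.$$

Define $X':\mathbb R^N\to B^{n-p}$ by the same formula with $\tau_{n-p,v}$. By (4) and (5), both maps are isometric embeddings, and

$$X^*\tau_{p+1,v}=X'^*\tau_{n-p,v}=S^{-1/2}v .$$

Since $S$ commutes with $J$, equation (6) says exactly that $PTP=X'JSX^*$. Proposition 3 and the norm continuity of the square root give

$$T=X'JSX^*+o(1),\qquad |T|:=(T^*T)^{1/2}=XSX^*+o(1).\tag{7}$$

**Reduction to a matrix.** The operator $XSX^*$ has rank $N$, and its nonzero eigenvalues are at least $a$. Let $\Pi$ be the spectral projection of $|T|$ for $(a/2,\infty)$, and let $E$ be its range. By (7), for small $\varepsilon$ the spectrum of $|T|$ stays away from $a/2$, the space $E$ has dimension $N$, and $\Pi=XX^*+o(1)$.

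If $p$ is not exceptional, put $Y=\Pi X$.

If $p$ is exceptional, then $X'=X$ and $T$ is skew-adjoint. So $\mathcal J=T|T|^{-1}$ is an orthogonal complex structure on $E$ that commutes with $|T|$. By (7), $\mathcal J\Pi=XJX^*+o(1)$. In this case let $Y$ be the complex-linear part of $\Pi X$:

$$Y=\tfrac12(\Pi X-\mathcal J\Pi XJ),\qquad\text{so that }\ \mathcal JY=YJ .$$

In both cases $Y=X+o(1)$. Hence $U=Y(Y^*Y)^{-1/2}=X+o(1)$ is an isometry from $\mathbb R^N$ onto $E$, and $\mathcal JU=UJ$ in the exceptional case. The symmetric matrix

$$F_p=U^*|T|U=S_p+o(1)\tag{8}$$

therefore commutes with $J_p$. Its eigenvalues are the $N$ largest singular values of $T$. By (2), these are the numbers $\mu_{p,i}(\varepsilon^2g)^{-1/2}$ for $1\le i\le N$.

For fixed $\varepsilon$, the matrix $F_p$ is a continuous function on $\mathcal K$. Indeed, the spaces $B^r$ and the pairing $L$ are fixed, while the inner products vary continuously in norm. So $T$ and $T^*$ are norm-continuous. By the spectral gap, so are $\Pi$, $Y$ and $U$.

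**The fixed point.** By (8), we can fix $\varepsilon$ so small that $\|F_p-S_p\|\le a$ on all of $\mathcal K$, for every $p$. Then

$$(S_p)_{p}\longmapsto(A_p+S_p-F_p)_{p}$$

is a continuous map from $\mathcal K$ to itself. By Brouwer's theorem it has a fixed point, at which $F_p=A_p$ for every $p$. The corresponding metric $\varepsilon^2g$ has volume $V$ and satisfies $\mu_{p,i}=\nu_{p,i}$ for all $1\le p\le k$ and $1\le i\le N$. ∎
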